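\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ti}{\widetilde}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Bubbling for the Ericksen--Leslie system]{Bubble decomposition for the planar Ericksen--Leslie system with arbitrary Frank constants}
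\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ericksen--Leslie equations for nematic liquid crystals on $\R^2$, with the full Leslie stress and arbitrary positive Frank constants. Solutions are known to stay smooth until a definite amount of energy concentrates. We show that at a singular time, and also at infinite time, the velocity converges strongly and the director resolves into rescaled equilibria and a body map, up to an error that vanishes in the energy norm. This holds along a subsequence of every sequence of times, with no assumption of symmetry or smallness. The proof rests on an energy identity that does not use conformal invariance, on the countability of the set of equilibrium energies, and on a comparison of different times that is localized in frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
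A planar nematic liquid crystal is described by a velocity $v:\R^2\to\R^2$ and a director $d:\R^2\to\Sp^2\subset\R^3$. We regard both as fields on $\R^3$ independent of $x_3$, with $v_3=0$. Given Frank constants $k_1,k_2,k_3>0$, let $k_0:=\min(k_1,k_2,k_3)$. The Oseen--Frank energy is $E(d):=\int_{\R^2}W(d,\na d)\ud x$, where
\begin{equation}\label{eq:W}
2W(d,\na d):=k_0|\na d|^2+(k_1-k_0)(\dv d)^2+(k_2-k_0)(d\cdot\curl d)^2+(k_3-k_0)|d\times\curl d|^2 .
\end{equation}
For $|d|=1$ this differs from the classical splay--twist--bend density by a multiple of the null Lagrangian $\operatorname{tr}(\na d)^2-(\dv d)^2$, which affects the equations below only through the pressure. The function $W=W(y,p)$ is polynomial in $y$ and quadratic in $p$. The energy space and the tension, or tangential molecular field, are
\[
\cE:=\{d\in H^1_{\rm loc}(\R^2;\Sp^2):\na d\in L^2\},\qquad \tau(d):=h-(h\cdot d)d,\quad h:=\p_jW_{p_j}-W_y .
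\]

Set $D_{ij}:=\frac12(\p_jv_i+\p_iv_j)$, $\Omega_{ij}:=\frac12(\p_jv_i-\p_iv_j)$, $\dot d:=\p_td+v\cdot\na d$ and $\mathring d:=\dot d-\Omega d$. The Ericksen--Leslie system reads
\begin{equation}\label{eq:EL}
\begin{aligned}
&\p_tv+v\cdot\na v+\na P=\dv(\sigma^L+\sigma^E),\qquad \dv v=0,\\
&\gamma_1\mathring d+\gamma_2\big(Dd-(d\cdot Dd)d\big)=\tau(d).
\end{aligned}
\end{equation}
Here $(\dv\sigma)_i=\p_j\sigma_{ij}$ for $i=1,2$, the Ericksen stress is $\sigma^E_{ij}:=-\p_id\cdot W_{p_j}$, and the Leslie stress is
\[
\sigma^L_{ij}:=\mu_1(d\cdot Dd)d_id_j+\mu_2\mathring d_id_j+\mu_3d_i\mathring d_j+\mu_4D_{ij}+\mu_5(Dd)_id_j+\mu_6d_i(Dd)_j,
\]
with $\gamma_1=\mu_3-\mu_2$ and $\gamma_2=\mu_6-\mu_5$. Our only assumption on the Leslie coefficients is strict dissipativity: for some $c>0$,
\begin{equation}\label{eq:diss}
\begin{aligned}
\cD:={}&\mu_1(d\cdot Dd)^2+\mu_4|D|^2+(\mu_5+\mu_6)|Dd|^2\\
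&+(\mu_2+\mu_3+\gamma_2)\,\mathring d\cdot Dd+\gamma_1|\mathring d|^2\ \ge\ c\big(|D|^2+|\mathring d|^2\big)
\end{aligned}
\end{equation}
whenever $|d|=1$, $\mathring d\perp d$, and $D$ is symmetric and trace-free with vanishing third row.

A \emph{finite energy solution} on $[0,T_+)$ is a distributional solution of \eqref{eq:EL} with $d(t)\in\cE$ and
\[
(v,\na d)\in C([0,T_+);L^2)\cap L^2_{\rm loc}([0,T_+);H^1).
\]
A \emph{bubble} is a smooth nonconstant map $\om\in\cE$ with $\tau(\om)=0$. Translations and dilations preserve $E$ and send bubbles to bubbles. If $k_1=k_2=k_3$, bubbles are harmonic maps and their energies are the positive integer multiples of $4\pi k_1$. For general constants $E$ is not conformally invariant, and we know of no classification of bubbles.

\subsection{Statement of the results}
Given bubbles $\om^j$, centers $a_n^j\in\R^2$ and scales $\lam_n^j>0$, we write
\[
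\om_n^j:=\om^j\Big(\frac{\cdot-a_n^j}{\lam_n^j}\Big),\qquad
q_n^{ij}:=\frac{\min(\lam_n^i,\lam_n^j)}{|a_n^i-a_n^j|+\lam_n^i+\lam_n^j}.
\]

\begin{mainthm}[Bubble decomposition]\label{thm:main}
Let $k_1,k_2,k_3>0$, assume \eqref{eq:diss}, and let $(v,d)$ be a finite energy solution of \eqref{eq:EL} on $[0,T_+)$.

\emph{(Global solution)} Suppose $T_+=\infty$. Then $\|v(t)\|_{L^2}\to0$ as $t\to\infty$. Every sequence $t_n\to\infty$ has a subsequence for which there are $N\ge0$, bubbles $\om^1,\dots,\om^N$, centers $a_n^j$ and scales $\lam_n^j$ with
\[
\Big\|\na d(t_n)-\sum_{j=1}^N\na\om_n^j\Big\|_{L^2}+\sum_{i\ne j}q_n^{ij}+\sum_{j=1}^N\frac{\lam_n^j}{\sqrt{t_n}}\to0,
\qquad \lim_{t\to\infty}E(d(t))=\sum_{j=1}^NE(\om^j).
\]

\emph{(Finite time)} Suppose $T_+<\infty$. Then there are $v^*\in L^2$ and $d^*\in\cE$ such that $\|v(t)-v^*\|_{L^2}+\|d(t)-d^*\|_{L^2}\to0$ as $t\to T_+$. Every sequence $t_n\to T_+$ has a subsequence for which there are $N\ge0$, bubbles $\om^1,\dots,\om^N$, centers $a_n^j$ and scales $\lam_n^j$ with
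\begin{gather*}
\Big\|\na d(t_n)-\na d^*-\sum_{j=1}^N\na\om_n^j\Big\|_{L^2}+\sum_{i\ne j}q_n^{ij}+\sum_{j=1}^N\frac{\lam_n^j}{\sqrt{T_+-t_n}}\to0,\\
\lim_{t\to T_+}E(d(t))=E(d^*)+\sum_{j=1}^NE(\om^j).
\end{gather*}
Here $N\ge1$ unless $(v,\na d)(t)$ converges in $L^2$ as $t\to T_+$.
\end{mainthm}

Our second result takes the place of the quantization of the energy of harmonic spheres. It is used in the proof of Theorem~\ref{thm:main}.

\begin{mainthm}[Energies of bubbles]\label{thm:spec}
For all $k_1,k_2,k_3>0$, the set of energies of bubbles is countable.
\end{mainthm}

\begin{rem}
Theorem~\ref{thm:main} contains a statement in continuous time. Put $\na d^*:=0$ and $E(d^*):=0$ in the global case. Let $\mathbf d(t)$ be the infimum of $\|\na d(t)-\na d^*-\sum_j\na\om^j\|_{L^2}$ over all finite families of bubbles with $\sum_jE(\om^j)=\lim_{s\to T_+}E(d(s))-E(d^*)$. Then $\mathbf d(t)\to0$ as $t\to T_+$.
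\end{rem}

\begin{rem}
Weak solutions with finitely many singular times were constructed by Lin, Lin and Wang~\cite{LLW} and Hong~\cite{Hong} for the simplified system, which has equal Frank constants and a Newtonian viscous stress. Hong and Xin~\cite{HX} allowed unequal constants, Huang, Lin and Wang~\cite{HLW} allowed the Leslie stress, and Wang and Wang~\cite{WW} allowed both. For uniqueness see~\cite{LTX}. Singularities do form for the simplified system~\cite{CDY,LLWWZ}.

For equal constants, \cite[Theorem 1.4]{HLW} extracts one harmonic sphere at each singular time, and identifies the local limit of the energy density along one sequence $t_n\to\infty$. The long time behavior of global solutions is among the problems posed by Lin and Wang~\cite[Question 2.2]{LWsurvey}. For unequal constants, \cite{WW} characterizes singular times by the concentration of a small fixed amount of kinetic plus elastic energy. To our knowledge no energy identity was known in that case, even along a single sequence of times.
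\end{rem}

\begin{rem}
For the harmonic map heat flow, bubble decompositions along well-chosen times go back to~\cite{Struwe,Qing,DT,QT,LW98}. Jendrej and Lawrie~\cite{JL} obtained the decomposition for all times under equivariant symmetry, and Jendrej, Lawrie and Schlag~\cite{JLS} obtained it along arbitrary time sequences for maps $\R^2\to\Sp^2$. Aryan~\cite{Aryan} treated the energy-critical semilinear heat equation. These works use energy inequalities localized in space. For \eqref{eq:EL} such an inequality contains the flux $|v||\na d|^2$, which the energy law does not control because $H^1(\R^2)\not\subset L^\infty$.
\end{rem}

\begin{rem}
Bubbles exist for all Frank constants. In polar coordinates, the energy of the $O(2)$-equivariant map $(\sin u\cos\theta,\sin u\sin\theta,\cos u)$, with $u=u(r)$ running from $0$ to $\pi$, is $\pi\int_0^\infty\big((k_1\cos^2u+k_3\sin^2u)(u')^2+k_1r^{-2}\sin^2u\big)r\ud r$. It is critical when $ru'(k_1\cos^2u+k_3\sin^2u)^{1/2}=k_1^{1/2}\sin u$. The resulting map is smooth at the origin by Lemma~\ref{lem:bubbles}.
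\end{rem}

\begin{rem}
The bubbles and their parameters are allowed to depend on the subsequence. We do not prove that the centers approach finitely many fixed points, nor that the error is small in $L^\infty$. The equations enter the proof only through Lemma~\ref{lem:energy}, so Theorem~\ref{thm:main} also holds on $\R^2$ for the systems of~\cite{LLW,HX}.
\end{rem}

\subsection{Summary of the proof}
The first part of the argument concerns a fixed time. We prove a compactness lemma (Lemma~\ref{lem:compact}): if $r_n\|\tau(d_n)\|_{L^2}\to0$, then all the energy of $d_n$ at length scales $\lesssim r_n$ is carried by bubbles. The difficulty is to exclude energy in the necks between bubbles, since there is no holomorphic Hopf differential. On a neck the map is approximated by a solution of an elliptic system with constant coefficients. The only such solutions whose energy neither grows nor decays from one dyadic annulus to the next are logarithmic. The Pohozaev integral, which comes from scale invariance alone, turns out to be positive definite on them.

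To reach arbitrary times we use a principle of Jendrej and Lawrie~\cite{JL}. A change of the solution at scale $r$ needs a time at least of order $r^2$, and by the finiteness of the dissipation an interval of that length contains a time at which the compactness lemma applies. In our setting the principle is applied to the mollification $J_rd$ of $d$ at scale $r$, followed along the flow of $J_rv$. That flow may move points very far, but it preserves measure. Hence, given $t_n\to T_+$ and scales $r_n$, we find times $s_n$ with $r_n\|\tau(d(s_n))\|_{L^2}\to0$ at which the high frequency energy
\begin{equation}\label{eq:H}
H(d,r):=E(d)-E(J_rd),\qquad r=r_n,
\end{equation}
has asymptotically the same value as at $t_n$.

Now extract all bubbles from $d(t_n)$ and suppose that the remainder keeps an energy $\eta>0$. We show that no bounded band of frequencies carries a positive share of $\eta$. We can therefore place the cut $r_n$ so that any prescribed portion of $\eta$ lies at finer scales, and $H(d(t_n),r_n)$ then has a continuum of possible limits. On the other hand $H(d(s_n),r_n)$ tends to a finite sum of energies of bubbles. This contradicts Theorem~\ref{thm:spec}.

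\subsection{Notational conventions}
Norms without a domain are taken over $\R^2$. We write $B(x,r)$ for discs, $\cA_i:=\{2^i\le|x|<2^{i+1}\}$ and $\jx:=(1+|x|^2)^{1/2}$. The function $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Implicit constants may depend on the coefficients of \eqref{eq:EL}, on a bound for the energy, and on any bubbles that have been fixed, but never on $n$. For positive sequences, $A_n\ll B_n$ means $A_n/B_n\to0$.

We fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$, and set $\phi_r:=r^{-2}\phi(\cdot/r)$ and $J_rf:=\phi_r*f$. Since $\widehat\phi$ is real analytic, $J_r$ is injective on $L^2$. For $F\in L^2$, a density argument gives
\begin{equation}\label{eq:J}
\lim_{r\to0}\|J_rF-F\|_{L^2}=\lim_{r\to\infty}\|J_rF\|_{L^2}=0,\qquad r\|J_rF\|_{L^\infty}\to0\ \text{ as }r\to0\text{ or }r\to\infty .
\end{equation}
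The energy of the $\R^3$-valued map $J_rd$ is defined by \eqref{eq:W}. Finally, $\Sigma$ is the set of finite sums of energies of bubbles, including $0$.

\section{Preliminaries}

\subsection{Well-posedness and the energy law}
Wang and Wang~\cite[Theorems 1.1 and 1.2]{WW} prove the following, under Parodi's relation and sign conditions that imply \eqref{eq:diss}. Data with $(v_0,\na d_0)\in H^4$ and $\dv v_0=0$ generate a unique maximal solution with $(v,\na d)\in C([0,T_+);H^4)$. Data with $v_0\in L^2$, $\dv v_0=0$ and $d_0-b\in H^1$ for some $b\in\Sp^2$ generate a global weak solution that is smooth for $t>0$ except at finitely many times, at each of which $|v|^2+|\na d|^2$ concentrates a fixed positive amount. Thus $N\ge1$ in Theorem~\ref{thm:main} at a singular time. These results are not needed in the proofs below.

\begin{lem}[Energy law]\label{lem:energy}
For a finite energy solution, $\frac12\|v(t)\|_{L^2}^2+E(d(t))$ is non-increasing, and
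\[
g(t):=\|\na v(t)\|_{L^2}+\|\dot d(t)\|_{L^2}+\|\tau(d(t))\|_{L^2}\quad\text{satisfies}\quad\int_0^{T_+}g(t)^2\ud t<\infty .
\]
Moreover, when tested against divergence-free fields,
\begin{equation}\label{eq:v}
\p_tv-\Delta v=\dv F+f,\qquad \|F(t)\|_{L^2}+\|f(t)\|_{L^1}\lesssim g(t).
\end{equation}
\end{lem}

\begin{proof}
The chain rule and $\p_id\perp d$ give $\p_j\sigma^E_{ij}=-\p_iW-\p_id\cdot\tau$. On compact time intervals Ladyzhenskaya's inequality gives $v,\na d\in L^4_{t,x}$, so that $\p_td$, $h$, $\sigma^L$, $\sigma^E$ and $v\otimes v$ lie in $L^2_{t,x}$. After mollification we may therefore test the first equation with $v$ and use $\frac{\mathrm d}{\mathrm dt}E(d)=-\int\tau\cdot\p_td$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\Big(\frac12\|v\|_{L^2}^2+E(d)\Big)=-\int\big(\sigma^L_{ij}\p_jv_i+\tau\cdot\dot d\big)=-\int\cD .
\]
The last equality follows from $\sigma^L_{ij}\Omega_{ij}=-\tau\cdot\Omega d$ and $\sigma^L_{ij}D_{ij}+\tau\cdot\mathring d=\cD$. Since $\|\na v\|_{L^2}^2=2\|D\|_{L^2}^2$, \eqref{eq:diss} and the second equation in \eqref{eq:EL} give $g^2\lesssim\int\cD$. Finally, \eqref{eq:v} holds with $F=\sigma^L-\na v-v\otimes v$ and $f_i=-\p_id\cdot\tau$, because $\|v\|_{L^4}^2\lesssim\|v\|_{L^2}\|\na v\|_{L^2}$.
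\end{proof}

\subsection{Basic estimates}
It is convenient to remove the constraint $|d|=1$. For maps $u$ with values in $\R^3\setminus\{0\}$, define a symmetric matrix $G(y)$ by
\[
\tfrac12G(u)\na u\cdot\na u:=W\big(u/|u|,\na(u/|u|)\big)+\tfrac12\big|\na|u|\big|^2 ,
\]
and let $\ti E(u)$ be the integral of this density. The entries of $G(y)$ are polynomials in $y$ and $|y|^{-1}$, and $G$ is uniformly positive definite on $\Sp^2$. If $|d|=1$, then $\ti E(d)=E(d)$, and the first variation of $\ti E$ at $d$ in a direction $\psi$ is that of $E$ in the direction $\psi-(\psi\cdot d)d$. So every sphere-valued $d\in H^2_{\rm loc}$ satisfies
\begin{equation}\label{eq:G}
\tau(d)=\cF(d),\qquad\text{where}\quad\cF(u):=\dv(G(u)\na u)-\tfrac12G_y(u)\na u\cdot\na u .
\end{equation}

\begin{lem}[Small energy estimate]\label{lem:eps}
There is $\eps_0>0$ such that, if $d\in H^2(B(x,r);\Sp^2)$ and $\int_{B(x,r)}|\na d|^2\le\eps_0$, then
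\[
\|\na^2d\|_{L^2(B(x,r/2))}\lesssim r^{-1}\|\na d\|_{L^2(B(x,r))}+\|\tau(d)\|_{L^2(B(x,r))}.
\]
If also $\tau(d)=0$, then $d$ is smooth and $r|\na d(x)|+r^2|\na^2d(x)|\lesssim\|\na d\|_{L^2(B(x,r))}$.
\end{lem}

\begin{proof}
Rescale to the unit disc $B$ and let $\psi\in C_c^\infty(B)$ equal $1$ on $B(0,\frac12)$. Multiply \eqref{eq:G} by $\psi^2\Delta d$ and integrate by parts twice in the leading term. The positivity of $G$ and Young's inequality give
\[
\int\psi^2|\na^2d|^2\lesssim\int\psi^2|\na d|^4+\int_B\big(|\na d|^2+|\tau(d)|^2\big).
\]
Applying $\|f\|_{L^2}\lesssim\|\na f\|_{L^1}$ to $f=\psi|\na d|^2$ shows that $\int\psi^2|\na d|^4\lesssim\eps_0\big(\int\psi^2|\na^2d|^2+\int_B|\na d|^2\big)$. The first claim follows for small $\eps_0$. It bounds $\na d$ locally in every $L^p$, $p<\infty$, so $G(d)$ is H\"older continuous. If $\tau(d)=0$, the linear $W^{2,p}$ and Schauder estimates give the second claim.
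\end{proof}

The tensor $\Theta_{ij}:=\p_id\cdot(G(d)\na d)_j-\frac12\delta_{ij}G(d)\na d\cdot\na d$ is trace-free, and $\p_j\Theta_{ij}=\p_id\cdot\tau(d)$. Hence the Pohozaev integral
\[
\Pi(r):=\int_{\p B(0,r)}x_i\Theta_{ij}\nu_j\qquad\text{satisfies}\qquad \Pi(r_2)-\Pi(r_1)=\int_{r_1<|x|<r_2}(x\cdot\na d)\cdot\tau(d),
\]
where $\nu=x/|x|$. If $d\in H^2_{\rm loc}(\R^2)$, we can integrate over the whole disc and get
\begin{equation}\label{eq:Poh}
|\Pi(r)|\le r\|\na d\|_{L^2}\|\tau(d)\|_{L^2}.
\end{equation}

\subsection{Necks}
The use of a Pohozaev identity together with a three-annulus argument is familiar for harmonic maps~\cite{SU,Simon,QT,LW98}. The next lemma replaces the splitting into radial and angular energy that is used there.

\begin{lem}\label{lem:linear}
Let $G_0$ be a constant, symmetric, positive definite matrix. Let $w\in H^2_{\rm loc}(\R^2\setminus\{0\};\R^3)$ solve $\dv(G_0\na w)=0$ away from the origin, with $\|\na w\|_{L^2(\cA_i)}\le2^{7|i|/8}$ for all $i\in\mathbb Z$. If
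\begin{equation}\label{eq:Poh0}
\int_{\p B(0,1)}\Big((x\cdot\na w)\cdot(G_0\na w)\nu-\tfrac12G_0\na w\cdot\na w\Big)=0,
\end{equation}
then $w$ is constant.
\end{lem}

\begin{proof}
For $\rho\le1$, H\"older's and Poincar\'e's inequalities give $\|\na w\|_{L^1(B(0,\rho))}\lesssim\rho^{1/8}$ and $\|w\|_{L^1(B(0,\rho))}=O(\rho^{9/8})$. Thus $w\in W^{1,1}_{\rm loc}(\R^2)$. The distribution $L_0w:=\dv(G_0\na w)$ is supported at the origin, and its value on a test function $\psi(\cdot/\rho)$ is $O(\rho^{-7/8})$. So it contains no derivatives of the Dirac mass, and is homogeneous of degree $-2$. Consequently
\[
L_0(x\cdot\na w)=(x\cdot\na+2)L_0w=0\quad\text{on }\R^2 .
\]
The mean of $|x\cdot\na w|$ over $B(0,R)$ is $O(R^{7/8})$ for large $R$. A tempered solution of $L_0$ is a polynomial, so $x\cdot\na w$ is a constant vector $z$.

It follows that $\na w$ is homogeneous of degree $-1$ and that $w(2x)-w(x)=z\log2$. Integration by parts gives
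\[
\log2\int_{\p B(0,1)}G_0\na w\cdot\na w=\int_{\cA_0}G_0\na w\cdot\na w=\log2\int_{\p B(0,1)}z\cdot(G_0\na w)\nu .
\]
The left side of \eqref{eq:Poh0} therefore equals $\frac12\int_{\p B(0,1)}G_0\na w\cdot\na w$, and $\na w=0$.
\end{proof}

\begin{lem}[Neck estimate]\label{lem:neck}
There is $\eps_1>0$ with the following property. Let $p\le q$ be integers and let $d$ be a sphere-valued $H^2$ map on $\cA_p\cup\dots\cup\cA_q$. Set
\[
e_i:=\|\na d\|_{L^2(\cA_i)},\qquad f_i:=2^i\|\tau(d)\|_{L^2(\cA_i)}+|\Pi(2^i)|^{1/2},\qquad m:=\max_{p\le i\le q}e_i .
\]
If $m\le\eps_1$, then for $p\le j\le q$,
\begin{equation}\label{eq:neck}
e_j\lesssim m\big(2^{-3(j-p)/4}+2^{-3(q-j)/4}\big)+\max_{p\le i\le q}2^{-3|i-j|/4}f_i .
\end{equation}
If moreover $d\in\cE\cap H^2_{\rm loc}(\R^2)$, then
\begin{equation}\label{eq:necksum}
\sum_{j=p}^qe_j^2\lesssim m^2+4^q\|\tau(d)\|_{L^2}^2+2^q\|\tau(d)\|_{L^2}\|\na d\|_{L^2}.
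\end{equation}
\end{lem}

\begin{proof}
We claim that there is an integer $L\ge1$ such that, for every sphere-valued $H^2$ map on $\bigcup_{|i|\le L}\cA_i$ with $\max_{|i|\le L}e_i\le1/L$,
\begin{equation}\label{eq:step}
e_0\le\max\Big(\max_{0<|i|\le L}2^{-7|i|/8}e_i,\ L\max_{|i|\le L}f_i\Big).
\end{equation}
Otherwise there is a counterexample $d_n$ for each $L=n$. It satisfies $0<e_0\le1/n$, $e_i\le\min(1/n,2^{7|i|/8}e_0)$ and $f_i\le e_0/n$ for $|i|\le n$. Let $c_n$ be the value of $d_n$ at $(1,0)$, and $w_n:=(d_n-c_n)/e_0$. By Lemma~\ref{lem:eps}, $w_n$ is bounded in $H^2_{\rm loc}(\R^2\setminus\{0\})$.

Along a subsequence, $c_n\to c$ and, away from the origin, $d_n\to c$ locally uniformly and $w_n\to w$ in $H^1_{\rm loc}$. The traces of $\na w_n$ converge in $L^2(\p B(0,1))$. By \eqref{eq:G},
\[
\dv(G(d_n)\na w_n)=\tau(d_n)/e_0+O(e_0|\na w_n|^2)\to0\quad\text{in }L^1_{\rm loc}(\R^2\setminus\{0\}).
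\]
Since also $|\Pi(1)|\le e_0^2/n^2$, Lemma~\ref{lem:linear} applies to $w$ with $G_0=G(c)$. This contradicts $\|\na w\|_{L^2(\cA_0)}=1$, and \eqref{eq:step} is proved.

Let $\eps_1:=1/L$. Fix $j$ and let $i\in[p,q]$ maximize $2^{-3|i-j|/4}e_i$, so that $e_j\le2^{-3|i-j|/4}e_i$. We may assume $e_i>0$. If $i<p+L$ or $i>q-L$, then \eqref{eq:neck} follows from $e_i\le m$. Otherwise apply \eqref{eq:step} to $d(2^i\cdot)$. Maximality gives $e_l\le2^{3|l-i|/4}e_i<2^{7|l-i|/8}e_i$ for $l\ne i$. Hence $e_i\le L\max_{|l-i|\le L}f_l$, and \eqref{eq:neck} follows again. Squaring, summing and using \eqref{eq:Poh} gives \eqref{eq:necksum}.
\end{proof}

\subsection{Bubbles}

\begin{lem}\label{lem:bubbles}
Let $Z\subset\R^2$ be finite. Let $\om\in\cE\cap H^2_{\rm loc}(\R^2\setminus Z)$ be nonconstant, with $\tau(\om)=0$ outside $Z$. Then $\om$ is a bubble. Every bubble satisfies $\|\na\om\|_{L^2}^2>\eps_0$ and
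\begin{equation}\label{eq:decay}
|\na\om(x)|+\jx|\na^2\om(x)|\le C_\om\jx^{-7/4}.
\end{equation}
\end{lem}

\begin{proof}
Suppose $0\in Z$. For small $r$, $\Pi(r)$ is constant. Since $\int_{2^j}^{2^{j+1}}|\Pi(r)|\frac{\mathrm dr}r\lesssim e_j^2\to0$ as $j\to-\infty$, the constant is zero. Fix $q$ sufficiently negative and let $p\to-\infty$ in \eqref{eq:neck}. This gives $e_j\lesssim2^{3j/4}$, and then $|\na\om|\lesssim|x|^{-1/4}$ by Lemma~\ref{lem:eps}. So $\na\om\in L^4$ near the origin. Points have zero capacity, hence $\cF(\om)=0$ holds weakly across the origin. We now have $\dv(G(\om)\na\om)\in L^2$, $G(\om)\in W^{1,4}$ and $\na\om\in L^4$ there. Difference quotients give $\om\in H^2$ near the origin, and Lemma~\ref{lem:eps} gives smoothness.

As $\Pi\equiv0$, we may also fix $p$ large and let $q\to\infty$ in \eqref{eq:neck}. Then $e_j\lesssim2^{-3j/4}$, and \eqref{eq:decay} follows from Lemma~\ref{lem:eps}. If $\|\na\om\|^2_{L^2}\le\eps_0$, letting $r\to\infty$ in that lemma gives $\na^2\om=0$, so $\om$ is constant.
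\end{proof}

\begin{lem}\label{lem:weak}
Let $d_n\in\cE\cap H^2_{\rm loc}$ have bounded energy and $\|\tau(d_n)\|_{L^2}\le1$.
\begin{enumerate}
\item[(i)] If $\|\tau(d_n)\|_{L^2}\to0$ and $d_n\to\om$ in $L^2_{\rm loc}$, then $\om$ is a constant or a bubble.
\item[(ii)] If $\int_{B(0,\rho_n)}|\na d_n|^2\ge\eps_0$ with $\rho_n\to0$, then along a subsequence there are $b_n\to0$ and $\ell_n\to0$ such that $\na\big(d_n(b_n+\ell_n\cdot)\big)$ has a nonzero weak limit.
\end{enumerate}
\end{lem}

\begin{proof}
Pass to a subsequence along which $|\na d_n|^2\ud x$ converges to a finite measure. Outside its finitely many atoms of mass at least $\eps_0$, Lemma~\ref{lem:eps} bounds $d_n$ in $H^2_{\rm loc}$. We can pass to the limit in \eqref{eq:G} there, and Lemma~\ref{lem:bubbles} gives (i).

For (ii), choose $\rho>0$ so that the origin is the only atom of mass at least $\eps_0/2$ in $\{|x|\le\rho\}$. Choose $\ell_n\le\rho_n$ with $\max_{|b|\le\rho}\int_{B(b,\ell_n)}|\na d_n|^2=\eps_0/2$, and let $b_n$ attain the maximum. Then $b_n\to0$. By Lemma~\ref{lem:eps}, $d_n(b_n+\ell_n\cdot)$ is bounded in $H^2(B(0,1))$. Any subsequential limit therefore has Dirichlet integral $\eps_0/2$ on $B(0,1)$.
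\end{proof}

\subsection{Profile decomposition}
We need only a finite form of the profile decomposition of G\'erard~\cite{Gerard}. A \emph{frame} is a sequence $(a_n,\lam_n)\in\R^2\times(0,\infty)$. Two frames, indexed by $i$ and $j$, are \emph{orthogonal} if $q_n^{ij}\to0$. A bounded sequence $F_n\in L^2$ has \emph{profile} $F$ in a frame if $\lam_nF_n(a_n+\lam_n\cdot)\rightharpoonup F$ in $L^2$. For fixed $F\in L^2$, the sequence $\lam_n^{-1}F((\cdot-a_n)/\lam_n)$ has profile zero in every frame orthogonal to $(a_n,\lam_n)$.

\begin{defn}
A \emph{decomposition} of a sequence $d_n\in\cE$ of bounded energy is a finite family of maps $\om^j\in\cE$ and pairwise orthogonal frames $(a_n^j,\lam_n^j)$ such that $d_n(a_n^j+\lam_n^j\cdot)\to\om^j$ in $L^2_{\rm loc}$. Its \emph{remainder} is $R_n:=\na d_n-\sum_j\na\om_n^j$.
\end{defn}

The remainder has profile zero in each frame of the decomposition.

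\begin{lem}\label{lem:extract}
Let $d_n\in\cE$ have bounded energy. Let $\mathfrak F$ be either the class of all frames or the class of frames with $\lam_n\to0$. Suppose that, for frames in $\mathfrak F$, every subsequential $L^2_{\rm loc}$ limit of $d_n(a_n+\lam_n\cdot)$ is a constant or a bubble. Then a subsequence has a decomposition into bubbles, with frames in $\mathfrak F$, whose remainder has profile zero in every frame in $\mathfrak F$.
\end{lem}

\begin{proof}
For any decomposition of any subsequence, orthogonality gives $\sum_j\|\na\om^j\|_{L^2}^2\le\sup_n\|\na d_n\|_{L^2}^2$. By Lemma~\ref{lem:bubbles} we can choose a subsequence and a decomposition into bubbles, with frames in $\mathfrak F$, having the largest possible number of terms. Suppose that, along a further subsequence, $R_n$ has a nonzero profile in some frame in $\mathfrak F$. This frame is orthogonal to every $(a_n^j,\lam_n^j)$, since otherwise the two would differ along a subsequence by convergent translations and dilations, and the profile would vanish. So $\na d_n$ has the same nonzero profile. By Rellich's theorem and the hypothesis it is the gradient of one more bubble, contrary to maximality.
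\end{proof}

To a sequence $d_n\in\cE$ we attach the Hilbert norms $\|F\|_n^2:=\int W(d_n,F)\ud x$. They are uniformly equivalent to the $L^2$ norm. We call $r_n>0$ a \emph{gap sequence} for $d_n$ if $r_n\|J_{r_n}\na d_n\|_{L^\infty}\to0$.

\begin{lem}[Splitting of the energy]\label{lem:split}
For every decomposition,
\begin{equation}\label{eq:pyth}
E(d_n)=\sum_jE(\om^j)+\|R_n\|_n^2+o(1).
\end{equation}
Suppose that $r_n$ is a gap sequence, that $\lam_n^j\ll r_n$ for $j$ in a set $S$, and that $\lam_n^j\gg r_n$ for $j\notin S$. Then, with $H$ as in \eqref{eq:H},
\begin{equation}\label{eq:split}
H(d_n,r_n)=\sum_{j\in S}E(\om^j)+\|R_n\|_n^2-\|J_{r_n}R_n\|_n^2+o(1).
\end{equation}
\end{lem}

\begin{proof}
In the $j$th frame the coefficients of the quadratic form $W(d_n,\cdot)$ are bounded and converge locally in measure to those of $W(\om^j,\cdot)$. By dominated convergence, $\|\na\om_n^j\|_n^2\to E(\om^j)$, and $\na\om_n^j$ is asymptotically $\|\cdot\|_n$-orthogonal to every bounded sequence with profile zero in that frame. This proves \eqref{eq:pyth}.

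By \eqref{eq:J}, $J_{r_n}\na d_n=\sum_{j\notin S}\na\om_n^j+J_{r_n}R_n+o_{L^2}(1)$. For $j\notin S$, the sequence $J_{r_n}R_n$ has profile zero in the $j$th frame, as one sees by moving the mollifier onto the test function. Hence
\[
\|J_{r_n}\na d_n\|_n^2=\sum_{j\notin S}E(\om^j)+\|J_{r_n}R_n\|_n^2+o(1).
\]
Finally $\|d_n-J_{r_n}d_n\|_{L^2}\lesssim r_n$, so the gap property gives
\[
\big|E(J_{r_n}d_n)-\|J_{r_n}\na d_n\|_n^2\big|\lesssim\|d_n-J_{r_n}d_n\|_{L^2}\|J_{r_n}\na d_n\|_{L^\infty}\|\na d_n\|_{L^2}\to0 .
\]
Subtracting from \eqref{eq:pyth} yields \eqref{eq:split}.
\end{proof}

\section{The energies of bubbles}

We reduce to an analytic function of finitely many variables, as in Simon~\cite{Simon}. Because $E$ does not extend smoothly to the conformal compactification of the plane, we work in weighted spaces. For $\kappa\in(0,\frac12]$, to be fixed below, let $X$ and $Y$ be the separable Hilbert spaces of $\R^3$-valued functions with norms
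\[
\|w\|_X^2:=\int\Big(\jx^{-4}|w|^2+\jx^{2\kappa}|\na w|^2+\jx^{2+2\kappa}|\na^2w|^2\Big),\qquad\|f\|_Y:=\|\jx^{1+\kappa}f\|_{L^2}.
\]
All bubbles belong to $X$ by \eqref{eq:decay}. The Sobolev inequality on rescaled annuli gives $\operatorname{osc}_{\cA_i}w+2^{i/2}\|\na w\|_{L^4(\cA_i)}\lesssim2^{-\kappa i}\|w\|_X$ for $i\ge0$. Therefore
\begin{equation}\label{eq:X}
\|w\|_{L^\infty}\lesssim\|w\|_X,\qquad\big\||\na w_1||\na w_2|\big\|_Y\lesssim\|w_1\|_X\|w_2\|_X .
\end{equation}

\begin{lem}\label{lem:iso}
If $\kappa$ is small, depending only on $k_1,k_2,k_3$, then for every bubble $\om$ the operator $L_\om w:=-\dv(G(\om)\na w)+\jx^{-4}w$ is an isomorphism from $X$ to $Y$.
\end{lem}

\begin{proof}
Boundedness follows from \eqref{eq:decay}. Let $X_0\supset X$ be the space with squared norm $\int(|\na w|^2+\jx^{-4}|w|^2)$. Stereographic projection identifies it with $H^1(\Sp^2)$, so $C_c^\infty(\R^2)$ is dense in it. For $w\in X_0$ and $j\ge0$, let $\bar w_j$ be the mean of $w$ over $\cA_j$ and let $I_j:=\int_{|x|\ge2^j}|\na w|^2$. Poincar\'e's inequality gives
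\begin{equation}\label{eq:means}
\|w-\bar w_j\|_{L^2(\cA_i)}\lesssim2^i(1+i-j)I_j^{1/2},\qquad i\ge j .
\end{equation}
In particular $Y$ embeds in the dual of $X_0$, and $\jx^{-4}X_0\subset Y$. By the Lax--Milgram theorem, for each $f\in Y$ there is a unique $w\in X_0$ with $L_\om w=f$. It remains to show that $w\in X$.

Put $\ti f:=f-\jx^{-4}w\in Y$ and $\beta_j:=\sum_{i\ge j}(1+i-j)2^i\|\ti f\|_{L^2(\cA_i)}$. Young's convolution inequality gives $\sum_{j\ge0}4^{\kappa j}\beta_j^2<\infty$. Test the equation with $(1-\chi(2^{-j}|x|))(w-\bar w_j)$. By \eqref{eq:means},
\[
I_{j+1}\le C(I_j-I_{j+1})+C\beta_jI_j^{1/2},
\]
where $C$ depends only on the Frank constants. Hence $I_{j+1}\le\vartheta I_j+C'\beta_j^2$ with $\vartheta:=(C+\frac12)/(C+1)<1$. Fix $\kappa$ with $4^\kappa\vartheta<1$. Then $\sum_j4^{\kappa j}I_j<\infty$, so $\jx^\kappa\na w\in L^2$. Since $|\na(G(\om))|\lesssim\jx^{-1}$, interior $H^2$ estimates on rescaled annuli give $\jx^{1+\kappa}\na^2w\in L^2$.
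\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Fix a bubble $\om$. The map $u\mapsto|u|^{-1}$ is real analytic from a neighborhood of $\om$ in $L^\infty$ to $L^\infty$. By \eqref{eq:X}, both $\ti E:X\to\R$ and $\cF:X\to Y$ are then real analytic near $\om$. Integration by parts gives $\mathrm D\ti E(u)w=-\int\cF(u)\cdot w$; a cutoff at radius $2^j$ contributes $O(\|\na u\|_{L^2(\cA_j)}\|w\|_{L^\infty})\to0$. By \eqref{eq:decay}, $\mathrm D\cF(\om)+L_\om$ is a first order operator with
\[
|(\mathrm D\cF(\om)+L_\om)w|\lesssim\jx^{-7/4}|\na w|+\jx^{-11/4}|w| .
\]
It is compact from $X$ to $Y$, by Rellich's theorem on discs and by \eqref{eq:X} outside large discs. So $\mathrm D\cF(\om)$ is Fredholm.

Let $Q$ be the orthogonal projection of $Y$ onto the range of $\mathrm D\cF(\om)$. By the analytic implicit function theorem, the zero set of $Q\cF$ near $\om$ is a finite dimensional real analytic manifold $\mathcal M\subset X$. Every bubble close to $\om$ lies in $\mathcal M$ and is a critical point of $\ti E|_{\mathcal M}$. The inequality of \L ojasiewicz~\cite{Loj} states that, if $f$ is real analytic near $z_0\in\R^k$, then $|f(z)-f(z_0)|^\theta\le C|\na f(z)|$ near $z_0$ for some $\theta\in(0,1)$ and $C>0$. It follows that all bubbles in some $X$-neighborhood of $\om$ have energy $E(\om)$. As $X$ is separable, countably many such neighborhoods cover the set of bubbles.
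\end{proof}

\section{Sequential bubbling at small scales}

\begin{lem}[Compactness lemma]\label{lem:compact}
Let $d_n\in\cE\cap H^2_{\rm loc}$ have bounded energy, and let $r_n>0$ satisfy $r_n\|\tau(d_n)\|_{L^2}\to0$. Then a subsequence has a decomposition into bubbles whose remainder satisfies
\[
\lim_{n\to\infty}\|R_n-J_{\alpha r_n}R_n\|_{L^2}=0\qquad\text{for every }\alpha>0 .
\]
\end{lem}

\begin{proof}
The statement is invariant under dilations. Taking as the unit of length a slowly growing multiple of $r_n$, we may assume that $r_n\to0$ and $\|\tau(d_n)\|_{L^2}\le1$. By Lemma~\ref{lem:weak}(i), Lemma~\ref{lem:extract} applies with the class of frames whose scale tends to zero. Let $\om^1,\dots,\om^N$ be the resulting bubbles. Define $\rho_n:=r_n^{1/2}$ and the $1$-Lipschitz function
\[
\delta_n(x):=\min\Big(1,\ \min_{1\le j\le N}\big(|x-a_n^j|+\lam_n^j\big)\Big).
\]
From \eqref{eq:decay} we record
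\begin{equation}\label{eq:pointwise}
|\na^k\om_n^j(x)|\lesssim\big(|x-a_n^j|+\lam_n^j\big)^{-k},\qquad k=1,2 .
\end{equation}

\textbf{Step 1.} There is $c\in(0,\frac12]$ such that, for all large $n$,
\begin{equation}\label{eq:small}
\int_{B(x,c\delta_n(x))}|\na d_n|^2\le\eps_0\qquad\text{for all }x\in\R^2 .
\end{equation}
If not, \eqref{eq:small} fails along a subsequence at points $x_n$ with $c=c_n\to0$. Apply Lemma~\ref{lem:weak}(ii) to $d_n(x_n+\delta_n(x_n)\cdot)$. We find a frame $(b_n,\ell_n)$ with $\ell_n+|b_n-x_n|\ll\delta_n(x_n)$ in which $\na d_n$ has a nonzero profile. Then $\ell_n\ll\delta_n(b_n)$, so $\ell_n\to0$ and this frame is orthogonal to every $(a_n^j,\lam_n^j)$. But then $R_n$ and all the $\na\om_n^j$ have profile zero in it, a contradiction.

\textbf{Step 2.} Let $B_x:=B(x,c\delta_n(x)/2)$. We claim that
\begin{equation}\label{eq:zeta}
\zeta_n:=\sup_{\delta_n(x)\le6\rho_n}\|R_n\|_{L^2(B_x)}\to0,\qquad\|\na R_n\|_{L^2(\{\delta_n\ge\rho_n\})}\lesssim\rho_n^{-1},
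\end{equation}
where $\zeta_n:=0$ if the set is empty. Take any $x_n$ with $\delta_n(x_n)\le6\rho_n$. In the frame $(x_n,\delta_n(x_n))$ the remainder tends weakly to zero. It is bounded in $H^1(B(0,c/2))$ by \eqref{eq:small}, Lemma~\ref{lem:eps} and \eqref{eq:pointwise}, so it tends to zero in $L^2(B(0,c/2))$. This is the first assertion. For the second, cover $\{\delta_n\ge\rho_n\}$ by discs of radius $c\rho_n/2$ centered in that set, whose doubles have bounded overlap. Sum the squares of the estimates of Lemma~\ref{lem:eps}, and use \eqref{eq:pointwise} for the bubbles.

\textbf{Step 3.} We show that
\begin{equation}\label{eq:inner}
\|R_n\|_{L^2(\{\delta_n\le2\rho_n\})}\to0 .
\end{equation}
It suffices to treat, for fixed $j$, the set $V:=\{x:\delta_n(x)=|x-a_n^j|+\lam_n^j\le2\rho_n\}$. Translate so that $a_n^j=0$. Then $V$ is covered by $B(0,2\lam_n^j)$ and the annuli $\cA_i$ with $\lam_n^j\le2^i\le2\rho_n$.

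Fix $K\ge4$ and put $s^l:=|a_n^l|+\lam_n^l$ for $1\le l\le N$. Call one of these annuli \emph{exceptional} if $K^{-1}s^l\le2^i\le Ks^l$ for some $l$. There are $O(\log K)$ exceptional annuli. The part of $V$ lying in $B(0,2\lam_n^j)$, or in any one annulus, is covered by $O(1)$ discs $B_x$ with $x\in V$. Hence the disc and the exceptional annuli contribute $O(\zeta_n^2\log K)$ to $\int_V|R_n|^2$.

Let $U$ be the union of the remaining annuli. They form at most $N+1$ runs of consecutive indices. On such an annulus $2^{i-1}\le\delta_n\le3\cdot2^i\le6\rho_n$, so that $\|R_n\|_{L^2(\cA_i)}\lesssim\zeta_n$. For $x\in U$ and each $l$, either $|x|>Ks^l$ or $|x|<2s^l/K$. In the first case $|x-a_n^l|\ge K\lam_n^l$. In the second, $|\na\om_n^l(x)|\lesssim1/s^l$ by \eqref{eq:pointwise}. Together with \eqref{eq:decay} this gives
\[
\|\na\om_n^l\|_{L^2(U)}\lesssim K^{-3/4}.
\]
So on each run the quantity $m$ of Lemma~\ref{lem:neck} is $O(\zeta_n+K^{-3/4})$, which is at most $\eps_1$ for large $K$ and $n$. By \eqref{eq:necksum}, $\int_U|\na d_n|^2\lesssim\zeta_n^2+K^{-3/2}+\rho_n$. Altogether $\limsup_n\int_V|R_n|^2\lesssim K^{-3/2}$, with a constant independent of $K$. Letting $K\to\infty$ proves \eqref{eq:inner}.

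\textbf{Step 4.} Let $\chi_n:=\chi(\delta_n/\rho_n)$. By \eqref{eq:zeta} and \eqref{eq:inner},
\[
\|R_n-J_{\alpha r_n}R_n\|_{L^2}\lesssim\|\chi_nR_n\|_{L^2}+\alpha r_n\big\|\na\big((1-\chi_n)R_n\big)\big\|_{L^2}\lesssim o(1)+\alpha r_n/\rho_n\to0 .\qedhere
\]
\end{proof}

\section{Decomposition of the solution}

From now on $(v,d)$ is a fixed finite energy solution on $[0,T_+)$, and $g$ is as in Lemma~\ref{lem:energy}.

\subsection{The velocity and the body map}

\begin{lem}\label{lem:v}
As $t\to T_+$, $v(t)$ converges in $L^2$, and the limit is zero if $T_+=\infty$. Consequently $E(d(t))$ has a limit.
\end{lem}

\begin{proof}
For $\psi\in L^2$ we have $\int_0^\infty\|\na e^{s\Delta}\psi\|_{L^2}^2\ud s\le\|\psi\|_{L^2}^2$, as well as the classical endpoint bound
\[
\int_0^\infty\|e^{s\Delta}\psi\|_{L^\infty}^2\ud s\lesssim\iint\frac{|\widehat\psi(\xi)||\widehat\psi(\xi')|}{|\xi|^2+|\xi'|^2}\ud\xi\ud\xi'\lesssim\|\psi\|_{L^2}^2 .
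\]
The last step is Schur's test, using $\int_{\R^2}(|\xi|^2+|\xi'|^2)^{-1}|\xi'|^{-1}\ud\xi'=\pi^2|\xi|^{-1}$. Test \eqref{eq:v} on $[t_0,t]$ with $e^{(t-s)\Delta}\psi$, where $\psi\in C_c^\infty$ is divergence-free. By duality,
\[
\sup_{t_0\le t<T_+}\big\|v(t)-e^{(t-t_0)\Delta}v(t_0)\big\|_{L^2}\lesssim\Big(\int_{t_0}^{T_+}g^2\Big)^{1/2}.
\]
The right side tends to zero as $t_0\to T_+$. For fixed $t_0$, the function $e^{(t-t_0)\Delta}v(t_0)$ converges in $L^2$ as $t\to T_+$, with limit zero if $T_+=\infty$. This proves the first claim. The second follows because the total energy is monotone.
\end{proof}

\begin{lem}\label{lem:body}
If $T_+<\infty$, there is $d^*\in\cE$ such that, as $t\to T_+$, we have $d(t)-d^*\to0$ in $L^2$, and $J_r\na d(t)\to J_r\na d^*$ in $L^2\cap L^\infty$ for each $r>0$.
\end{lem}

\begin{proof}
We have $\p_tJ_rd=J_r\dot d-\p_i\phi_r*(v_id)\in L^1((0,T_+);L^2)$. Also $\|d(t)-J_rd(t)\|_{L^2}\lesssim r$ uniformly in $t$. So $d(t)-d(0)$ is Cauchy in $L^2$ as $t\to T_+$. The limit $d^*$ belongs to $\cE$ by the energy bound, and the last assertion follows by convolving with $\na\phi_r$.
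\end{proof}

\subsection{Transport at a fixed scale}
The next lemma is based on a commutator estimate of the kind used by DiPerna and Lions~\cite{DL}.

\begin{lem}\label{lem:transport}
Let $r>0$, $s,t\in[0,T_+)$ and $\eps:=r^{-1}\big|\int_s^tg\big|$. Let $\Phi$ be the flow map of $J_rv$ from time $s$ to time $t$. Then $\Phi$ is a measure preserving diffeomorphism with $\|\na\Phi-I\|_{L^\infty}\le e^{C\eps}-1$. For $\alpha\in(0,1]$, the function $F:=(J_{\alpha r}\na d(t))\circ\Phi-J_{\alpha r}\na d(s)$ satisfies
\begin{equation}\label{eq:transport}
\|(J_{\alpha r}d(t))\circ\Phi-J_{\alpha r}d(s)\|_{L^\infty}+\|F\|_{L^2}+r\|F\|_{L^\infty}\le C_\alpha\eps .
\end{equation}
\end{lem}

\begin{proof}
By the scaling $(v,d)\mapsto(rv,d)(r^2t,rx)$ we may take $r=1$. The field $J_1v$ is divergence-free and bounded together with all its spatial derivatives. Set
\[
\gamma(x):=\|\na v\|_{L^2(B(x,1))}+\|\dot d\|_{L^2(B(x,1))},\qquad\text{so that}\quad\|\gamma\|_{L^2}+\|\gamma\|_{L^\infty}\lesssim g .
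\]
Since $|\na J_1v|\lesssim\gamma$, Gr\"onwall's inequality gives the bound on $\na\Phi$. From $\p_td=\dot d-\p_i(v_id)$ we get
\[
M(x):=(\p_t+J_1v\cdot\na)J_\alpha d(x)=J_\alpha\dot d(x)+\int\p_i\phi_\alpha(x-y)\big(J_1v_i(x)-v_i(y)\big)d(y)\ud y .
\]
Poincar\'e's inequality and $|d|=1$ give $|M|+|\na M|\le C_\alpha\gamma$. Furthermore
\[
(\p_t+J_1v\cdot\na)\p_kJ_\alpha d=\p_kM-(\p_kJ_1v)\cdot\na J_\alpha d ,
\]
and the right side is bounded by $C_\alpha\gamma$ because $|\na J_\alpha d|\lesssim\alpha^{-1}$. Integrating both identities along the flow, which preserves the $L^2$ and $L^\infty$ norms, yields \eqref{eq:transport}.
\end{proof}

Call a sequence of scales $r_n>0$ \emph{admissible} if either $T_+=\infty$, or $T_+<\infty$ and $r_n\to0$. The following is the form in which we use the principle from~\cite{JL} recalled in the introduction.

\begin{lem}[Comparison times]\label{lem:good}
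Let $t_n\to T_+$ and let $r_n$ be admissible. Then there are $s_n\to T_+$ with $d(s_n)\in H^2_{\rm loc}$ and
\[
r_n\|\tau(d(s_n))\|_{L^2}+\frac1{r_n}\Big|\int_{s_n}^{t_n}g\Big|\to0 .
\]
\end{lem}

\begin{proof}
Let $I_n:=[t_n,t_n+r_n^2]$ if $T_+=\infty$, and $I_n:=[t_n-r_n^2,t_n]$ otherwise. In both cases $\int_{I_n}g^2\to0$. By Cauchy--Schwarz, $r_n^{-1}\int_{I_n}g\to0$. Choose $s_n\in I_n$ with $d(s_n)\in H^2_{\rm loc}$ and $r_n^2g(s_n)^2\le\int_{I_n}g^2$.
\end{proof}

\subsection{Extraction of the bubbles}

\begin{prop}\label{prop:decomp}
Let $t_n\to T_+$. Along a subsequence, $d(t_n)$ has a decomposition consisting of bubbles $\om^1,\dots,\om^N$ with admissible scales and, if $T_+<\infty$, of $\om^0:=d^*$ in the frame $(0,1)$. It has the following properties.
\begin{enumerate}
\item[(i)] The remainder $R_n$ has profile zero in every frame with admissible scale.
\item[(ii)] If $T_+<\infty$, then $\|J_rR_n\|_{L^2}\to0$ for each fixed $r>0$.
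\item[(iii)] For $1\le j\le N$, we have $\lam_n^j\ll\sqrt{t_n}$ if $T_+=\infty$, and $\lam_n^j\ll\sqrt{T_+-t_n}$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $d(t_n,a_n+\lam_n\cdot)\to\om$ in $L^2_{\rm loc}$ along a subsequence, with $\lam_n$ admissible. Take $s_n$ and $\Phi_n$ from Lemmas~\ref{lem:good} and~\ref{lem:transport} with $r_n=\lam_n$, and let $b_n:=\Phi_n^{-1}(a_n)$. By Lemma~\ref{lem:weak}(i), a further subsequence of $d(s_n,b_n+\lam_n\cdot)$ converges in $L^2_{\rm loc}$ to some $\ti\om$, which is a constant or a bubble. For each $y$ we have $\Phi_n(b_n+\lam_ny)=a_n+\lam_ny+o(\lam_n)$, and $J_{\lam_n}d(t_n)$ has Lipschitz constant $O(1/\lam_n)$. So \eqref{eq:transport} gives $J_1\om=J_1\ti\om$. By injectivity of $J_1$ on $L^2$, the gradients of $\om$ and $\ti\om$ agree, and hence $\om=\ti\om$.

Lemma~\ref{lem:extract} therefore applies with the class of frames of admissible scale. If $T_+<\infty$, we add the term $d^*$, whose frame is orthogonal to every such frame. This gives (i), and (ii) follows from Lemma~\ref{lem:body} and \eqref{eq:J}.

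For (iii), let $r_n:=\lam_n^j$. Since $J_1\na\om^j\ne0$, the numbers $M_n:=r_n\|J_{r_n}\na d(t_n)\|_{L^\infty}$ satisfy $\liminf_n M_n>0$. If $T_+<\infty$, apply \eqref{eq:transport} between $t_n$ and $t$, and let $t\to T_+$. This gives
\[
M_n\le r_n\|J_{r_n}\na d^*\|_{L^\infty}+C\frac{\sqrt{T_+-t_n}}{r_n}\Big(\int_{t_n}^{T_+}g^2\Big)^{1/2}.
\]
By \eqref{eq:J} we must have $r_n\ll\sqrt{T_+-t_n}$. If $T_+=\infty$, then for fixed $t_0$ and large $n$,
\[
M_n\le r_n\|J_{r_n}\na d(t_0)\|_{L^\infty}+C\frac{\sqrt{t_n}}{r_n}\Big(\int_{t_0}^\infty g^2\Big)^{1/2}.
\]
If $r_n\gtrsim\sqrt{t_n}$ along a subsequence, letting $n\to\infty$ and then $t_0\to\infty$ gives $M_n\to0$ along it, a contradiction.
\end{proof}

\section{Conclusion of the proof}

Fix a sequence $t_n\to T_+$ and a decomposition as in Proposition~\ref{prop:decomp}. It remains to prove that $R_n\to0$ in $L^2$. We first treat a single band of frequencies.

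\begin{lem}\label{lem:band}
If $r_n$ is admissible and $\alpha\in(0,1)$, then $\|(J_{\alpha r_n}-J_{r_n})R_n\|_{L^2}\to0$.
\end{lem}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Write $K_n:=J_{\alpha r_n}-J_{r_n}$. Say that a sequence $F_n\in L^2$ is \emph{concentrated} if for every $\eps>0$ there are sets $Z_n$ with
\[
\sup_n|Z_n|/r_n^2<\infty,\qquad\limsup_{n\to\infty}\|F_n\|_{L^2(\R^2\setminus Z_n)}\le\eps .
\]
This property is preserved under finite sums, under perturbations tending to zero in $L^2$, and under composition with measure preserving diffeomorphisms.

Take $s_n$ from Lemma~\ref{lem:good} and decompose $d(s_n)$ by Lemma~\ref{lem:compact}, with remainder $\ti R_n$. Then $K_n\ti R_n\to0$ in $L^2$. Pass to a subsequence along which, for every scale in the decompositions of $d(s_n)$ and $d(t_n)$, its ratio to $r_n$ converges in $[0,\infty]$. For each term $\om_n$ of either decomposition, $K_n\na\om_n$ is concentrated. Indeed, if the limiting ratio is $0$ or $\infty$ it tends to zero by \eqref{eq:J}, and otherwise it converges strongly in a frame of scale $r_n$.

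Hence $K_n\na d(s_n)$ is concentrated. By \eqref{eq:transport}, applied with $\alpha$ and with $1$, so is $K_n\na d(t_n)$. Therefore $K_nR_n$ is concentrated. On the other hand $R_n$ has profile zero in every frame $(b_n,r_n)$, which implies $r_n\|K_nR_n\|_{L^\infty}\to0$. Thus $\|K_nR_n\|_{L^2(Z_n)}\to0$ whenever $|Z_n|\lesssim r_n^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\|\cdot\|_n$ be the norms attached to $d(t_n)$. Suppose that $\|R_n\|_n^2\to\eta>0$ along a subsequence. We will show that
\begin{equation}\label{eq:goal}
\eta-\theta\in\Sigma-\Sigma\qquad\text{for every }\theta\in(0,\eta).
\end{equation}
This is impossible, since $\Sigma$ is countable by Theorem~\ref{thm:spec}.

Fix $\theta$; the subsequences chosen below may depend on it. For large $n$, the continuous function $r\mapsto\|J_rR_n\|_n^2$ has a limit greater than $\theta$ as $r\to0$, and tends to zero as $r\to\infty$. Let $\ti r_n$ be the smallest $r$ at which it equals $\theta$. By Proposition~\ref{prop:decomp}(ii), $\ti r_n$ is admissible.

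Pass to a subsequence along which each $\lam_n^j/\ti r_n$ converges in $[0,\infty]$, and let $S$ be the set of $j$ for which the limit is zero. Note that $0\notin S$. By Lemma~\ref{lem:band} we can choose $\alpha_n\to0$ so slowly that the admissible scales $r_n:=\alpha_n\ti r_n$ satisfy
\[
\|J_{r_n}R_n\|_n^2\to\theta,\qquad\lam_n^j\ll r_n\ \text{ for }j\in S,\qquad\lam_n^j\gg r_n\ \text{ for }j\notin S .
\]
By \eqref{eq:J} and Proposition~\ref{prop:decomp}(i), $r_n$ is a gap sequence for $d(t_n)$. So \eqref{eq:split} gives
\begin{equation}\label{eq:Ht}
H(d(t_n),r_n)\to\sum_{j\in S}E(\om^j)+\eta-\theta .
\end{equation}

Let $s_n$ be given by Lemma~\ref{lem:good} for these scales. The flow in Lemma~\ref{lem:transport} preserves measure, so \eqref{eq:transport} gives $E(J_{r_n}d(t_n))-E(J_{r_n}d(s_n))\to0$. By Lemma~\ref{lem:v}, $E(d(t_n))-E(d(s_n))\to0$ as well. Hence
\begin{equation}\label{eq:Hts}
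H(d(t_n),r_n)-H(d(s_n),r_n)\to0 .
\end{equation}
The $L^\infty$ bound in \eqref{eq:transport} shows that $r_n$ is also a gap sequence for $d(s_n)$.

Decompose a subsequence of $d(s_n)$ by Lemma~\ref{lem:compact}, with bubbles $\ti\om^i$ at scales $\ell_n^i$ and remainder $\ti R_n$. We may assume that each $r_n/\ell_n^i$ converges in $[0,\infty]$. No limit $c$ is finite and positive, for the gap property would then give $J_c\na\ti\om^i=0$. So \eqref{eq:split} applies to $d(s_n)$. Since $\ti R_n-J_{r_n}\ti R_n\to0$ in $L^2$, it shows that $H(d(s_n),r_n)$ converges to an element of $\Sigma$. Together with \eqref{eq:Ht} and \eqref{eq:Hts}, this proves \eqref{eq:goal}.

We conclude that $\|R_n\|_{L^2}\to0$. With Proposition~\ref{prop:decomp} and Lemmas~\ref{lem:v} and~\ref{lem:body}, this gives the convergence statements and the decompositions in the theorem. The energy identities follow from \eqref{eq:pyth} and the existence of $\lim_{t\to T_+}E(d(t))$.

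Finally, suppose that $T_+<\infty$ and that $N=0$ for one sequence. Then $E(d(t))\to E(d^*)$, so $N=0$ for every sequence, and $\na d(t)\to\na d^*$ in $L^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aryan} S. Aryan, \emph{Continuous-in-time bubbling for the energy-critical heat flow}, arXiv:2512.18840.

\bibitem{CDY} K.-C. Chang, W. Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. 36 (1992), 507--515.

\bibitem{DT} W. Ding and G. Tian, \emph{Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom. 3 (1995), 543--554.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{Gerard} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

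\bibitem{Hong} M.-C. Hong, \emph{Global existence of solutions of the simplified Ericksen--Leslie system in dimension two}, Calc. Var. Partial Differential Equations 40 (2011), 15--36.

\bibitem{HX} M.-C. Hong and Z. Xin, \emph{Global existence of solutions of the liquid crystal flow for the Oseen--Frank model in $\R^2$}, Adv. Math. 231 (2012), 1364--1400.

\bibitem{HLW} J. Huang, F. Lin and C. Wang, \emph{Regularity and existence of global solutions to the Ericksen--Leslie system in $\R^2$}, Comm. Math. Phys. 331 (2014), 805--850; arXiv:1305.5988.

\bibitem{JL} J. Jendrej and A. Lawrie, \emph{Bubble decomposition for the harmonic map heat flow in the equivariant case}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2210.14963.

\bibitem{JLS} J. Jendrej, A. Lawrie and W. Schlag, \emph{Continuous in time bubble decomposition for the harmonic map heat flow}, arXiv:2304.05927.

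\bibitem{LLWWZ} C.-C. Lai, F. Lin, C. Wang, J. Wei and Y. Zhou, \emph{Finite time blow-up for the nematic liquid crystal flow in dimension two}, Comm. Pure Appl. Math. 75 (2022), 128--196.

\bibitem{LTX} J. Li, E. S. Titi and Z. Xin, \emph{On the uniqueness of weak solutions to the Ericksen--Leslie liquid crystal model in $\R^2$}, arXiv:1410.1119.

\bibitem{LLW} F. Lin, J. Lin and C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. 197 (2010), 297--336.

\bibitem{LW98} F. Lin and C. Wang, \emph{Energy identity of harmonic map flows from surfaces at finite singular time}, Calc. Var. Partial Differential Equations 6 (1998), 369--380.

\bibitem{LWsurvey} F. Lin and C. Wang, \emph{Recent developments of analysis for hydrodynamic flow of nematic liquid crystals}, Philos. Trans. Roy. Soc. A 372 (2014); arXiv:1408.4138.

\bibitem{Loj} S. \L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962), CNRS, Paris, 1963, 87--89.

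\bibitem{Qing} J. Qing, \emph{On singularities of the heat flow for harmonic maps from surfaces into spheres}, Comm. Anal. Geom. 3 (1995), 297--315.

\bibitem{QT} J. Qing and G. Tian, \emph{Bubbling of the heat flows for harmonic maps from surfaces}, Comm. Pure Appl. Math. 50 (1997), 295--310.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Struwe} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.

\bibitem{WW} M. Wang and W. Wang, \emph{Global existence of weak solution for the 2-D Ericksen--Leslie system}, Calc. Var. Partial Differential Equations 51 (2014), 915--962; arXiv:1305.0622.

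\end{thebibliography}

\end{document}
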